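\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\AUT{\operatorname{\sf AUT}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{A volume growth theorem for self-avoiding walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c_n$ be the number of self-avoiding walks of length $n$ on an infinite transitive graph and let $\mu$ be the connective constant. If the graph has a height function, then decomposing walks into bridges shows that $c_n/\mu^n\le e^{C\sqrt n}$. We bound this ratio in terms of the volume growth alone, and need no height function. The ratio is at most $e^{C(\log n)^2}$ on every transitive graph of exponential growth, and at most $\exp(n^{o(1)})$ on every transitive graph of superpolynomial growth. The same holds for unimodular quasi-transitive graphs. The proof replaces bridges by walks whose ends have short routes into empty space, and it splits the rest of a walk into polygons. As an example we obtain a quasi-polynomial bound for the Grigorchuk group, whose Cayley graph has no height function.
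\end{abstract}

\maketitle

\section{Introduction and results}

Throughout, $X$ is an infinite, connected, locally finite simple graph. A walk in $X$ is \emph{self-avoiding} (a SAW) if its vertices are pairwise distinct. We write $c_{n,v}$ for the number of SAWs with $n$ steps and first vertex $v$, and $c_n=\max_v c_{n,v}$. For quasi-transitive $X$, {\sc Hammersley} \cite{Ham} proved that the \emph{connective constant}
\[
\mu=\mu(X)=\lim_{n\to\infty}c_{n}^{1/n}
\]
exists. Submultiplicativity gives $c_n\ge\mu^n$. In the other direction it gives only $c_n\le e^{o(n)}\mu^n$, with no rate.

The basic upper bound is that of {\sc Hammersley and Welsh} \cite{HW}, who showed that
\begin{equation}\label{eq:HW}
c_n\le e^{C\sqrt n}\mu^n
\end{equation}
on $\mathbb Z^d$. For $d\ge3$, {\sc Kesten} \cite{Kes} replaced $\sqrt n$ by $n^{2/(d+2)}\log n$. Further improvements on lattices are due to {\sc Hutchcroft} \cite{HutHW}, to {\sc Duminil-Copin et al.} \cite{DGHM}, to {\sc Arik\"ok et al.} \cite{APPP} and to {\sc Lu} \cite{Lu}.

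{\sc Grimmett and Li} \cite{GLloc} carried the method of \cite{HW} over to graphs with a unimodular graph height function. {\sc Lindorfer} \cite{Lin} removed the assumption of unimodularity, and so obtained \eqref{eq:HW} on every quasi-transitive graph with a height function. Two limitations remain. Some graphs have no height function, among them the Cayley graphs of the Grigorchuk group and of the Higman group \cite{GLam}. Moreover, \eqref{eq:HW} is the same for all graphs, although the counting problem should become simpler when the walk has more room.

Indeed, mean-field theory predicts that $c_n/\mu^n$ is bounded whenever balls of radius $r$ contain at least of order $r^5$ vertices. This was proved by {\sc Hara and Slade} \cite{HS} for $\mathbb Z^d$ with $d\ge5$, by {\sc Nachmias and Peres} \cite{NP} for non-amenable graphs of sufficiently large girth, by {\sc Hutchcroft} \cite{HutNU} for graphs with a transitive non-unimodular group of automorphisms, and by {\sc Lehner, Lindorfer and Panagiotis} \cite{LLP} for graphs with more than one end. Each of these proofs uses a small parameter or a special structure of the graph.

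The aim of this paper is a bound which uses nothing but volume growth. Let $\rho(n)$ be a sufficiently regular function such that balls of radius $\rho(n)$ contain at least $n^2$ vertices (Definition \ref{def:radius}). Our main result, Theorem \ref{thm:main}, states that
\[
c_n\le e^{C\rho(n)^2}\mu^n
\]
on every transitive graph and on every unimodular quasi-transitive graph. In particular,
\begin{align*}
c_n&\le e^{C(\log n)^2}\mu^n &&\text{if $X$ has exponential growth,}\\
c_n&\le \exp(n^{o(1)})\,\mu^n &&\text{if $X$ has superpolynomial growth.}
\end{align*}
If there is a unimodular height function, then $\rho(n)^2$ can be replaced by $\rho(n)\log n$.

The role of bridges is taken by \emph{open} walks. These are SAWs from whose two ends short paths lead to places where the walk is hardly seen. Two open walks can be joined to a longer open walk, and this bounds their number. An arbitrary SAW may have its ends buried deep inside itself. We therefore draw a geodesic from each end and cut the walk along it into at most $C\rho(n)$ pieces. All but one of the pieces close up to polygons, and the remaining one is open. Finally, every long polygon consists of two open walks.

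Three of the ingredients have well-known ancestors. Averaging over automorphisms in order to separate two finite sets goes back at least to {\sc Babai} \cite{Bab}. Unimodularity was used to find walks with extendable ends by {\sc Grimmett, Holroyd and Peres} \cite{GHP}, who compared exponential growth rates. The iteration in Lemma \ref{lem:open} is of the type introduced by {\sc de Bruijn and Erd\H os} \cite{dBE}.

Our theorem falls short of the mean-field prediction: we do not prove that $c_n/\mu^n$ is bounded, or even polynomially bounded. It says nothing about graphs of polynomial growth of degree at most four, and it does not improve the known bounds on $\mathbb Z^d$.

In Section \ref{sec:examples} we apply the theorem to the usual growth classes and to the Grigorchuk group, and we deduce a quantitative locality statement for connective constants.

\section{Terminology and preliminaries}

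For a walk $\pi$ we denote by $\pi^-$ its first vertex, by $\pi^+$ its last vertex and by $\abs\pi$ its number of steps. In set-theoretic expressions a walk stands for its set of vertices. The \emph{weight} of $\pi$ is $w(\pi)=\mu^{-\abs\pi}$, and the weight of a set of walks is the sum of the weights of its elements. We write $\Delta\ge2$ for the maximal degree of $X$ and $B(v,r)$ for the ball of radius $r$ around $v$. Then $1\le\mu\le\Delta$, and at most $\Delta^{r+1}$ walks of length at most $r$ start at any given vertex.

A \emph{polygon} of length $m\ge3$ rooted at $v$ is a walk $(v_0,\dots,v_m)$ with $v_0=v_m=v$ such that $v_0,\dots,v_{m-1}$ are distinct. Let $p_{m,v}$ be the number of these polygons, and put
\[
P(n)=1+\max_{v\in X}\sum_{3\le m\le n}p_{m,v}\,\mu^{-m}.
\]

A group $\Gamma\le\AUT(X)$ is \emph{unimodular} if $\abs{\Gamma_uv}=\abs{\Gamma_vu}$ whenever $u$ and $v$ lie in the same orbit. Here $\Gamma_u$ is the stabilizer of $u$. We call $X$ unimodular if some unimodular group acts quasi-transitively on it. All Cayley graphs are unimodular.

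A \emph{graph height function} \cite{GLloc} is a pair $(h,\Gamma)$ consisting of a map $h:X\to\mathbb Z$ and a quasi-transitive group $\Gamma$ which preserves the differences $h(u)-h(v)$, such that every vertex has both a lower and a higher neighbour. It is called unimodular if $\Gamma$ is. A \emph{bridge} is a SAW $(v_0,\dots,v_n)$ with $h(v_0)<h(v_i)\le h(v_n)$ for $1\le i\le n$. The number $b_{n,v}$ of bridges of length $n$ starting at $v$ satisfies
\begin{equation}\label{eq:bridges}
b_{n,v}\le C\mu^n
\end{equation}
for a constant $C$ independent of $n$ and $v$; see \cite[Proposition 4.2]{GLloc} and \cite{Lin}.

Fix a vertex $o$.

\begin{definition}\label{def:radius}
A \emph{radius function} for $X$ is a non-decreasing map $\rho$ from the positive integers to themselves such that
\[
\abs{B(o,\rho(n))}\ge n^2\quad\text{for all }n,\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{\rho(2n)}{\rho(n)}<\sqrt2 .
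\]
\end{definition}

The letter $C$ denotes finite constants which may depend on $X$ and $\rho$ and may change from line to line. Definition \ref{def:radius} implies, for $n\ge1$ and $j\ge0$,
\begin{equation}\label{eq:rho}
\log 2n\le C\rho(n),\qquad \rho(2^jn)\le C\,2^{j/2}\rho(n),\qquad \rho(n)=o(\sqrt n).
\end{equation}

For the rest of this section let $\Gamma$ be a unimodular group acting quasi-transitively on $X$, and let $\rho$ be a radius function. We may replace $\Gamma$ by its closure in the topology of pointwise convergence. This changes neither its orbits nor those of its stabilizers, and differences of a height function remain invariant. The stabilizers are then compact. Let $o_1,\dots,o_M$ represent the orbits.

We use the mass transport principle \cite[Section 8.2]{LP}. It provides numbers $\lambda_i>0$ with sum $1$ such that $\sum_i\lambda_i\sum_yF(o_i,y)=\sum_i\lambda_i\sum_xF(x,o_i)$ for every function $F\ge0$ on $X\times X$ which is invariant under the diagonal action of $\Gamma$. With $K=1/\min_i\lambda_i$, every such function therefore satisfies
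\begin{equation}\label{eq:mtp}
\sup_{y}\sum_{x}F(x,y)\le K\sup_{x}\sum_{y}F(x,y).
\end{equation}

Let $O=\Gamma o$, and choose $D$ such that every vertex is within distance $D$ of $O$. Put
\[
V(r)=\min_{x\in X}\abs{B(x,r)\cap O}.
\]
Let $r\ge2D$, and let $o'\in O$ be within distance $D$ of $x$. Every vertex of $B(o',r-2D)$ is within distance $D$ of $B(x,r)\cap O$. Hence $V(r)\ge\Delta^{-3D-2}\abs{B(o,r)}$. We define $r(n)$ as the least positive integer $r\ge2D$ with $V(r)\ge16000Kn^2$. By \eqref{eq:rho},
\begin{equation}\label{eq:rn}
r(n)\le C\rho(n).
\end{equation}

We need two kinds of random objects. For $r\ge D$, a \emph{probe} of radius $r$ from $x$ is obtained by choosing a uniform vertex $Y$ of $B(x,r)\cap O$ and then a uniform geodesic from $x$ to $Y$. Elements of $\Gamma$ map probes to probes.

For $y,z\in O$, let $g_{y,z}=\kappa g_0$, where $g_0\in\Gamma$ is any element with $g_0y=z$ and $\kappa$ is distributed according to the Haar probability measure of $\Gamma_z$. The law of this random automorphism does not depend on $g_0$. The inverse of $g_{y,z}$ has the law of $g_{z,y}$, and for $\gamma\in\Gamma$ the element $g_{y,z}\gamma^{-1}$ has the law of $g_{\gamma y,z}$.

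\begin{lemma}\label{lem:probe}
Let $Y$ be the last vertex of a probe of radius $r$, and let $A,A'\subset X$ be fixed finite sets.
\begin{enumerate}
\item[(i)] A further probe of radius $r'$, started at $Y$, meets $A$ with probability at most $K(r'+1)\abs A/V(r)$.
\item[(ii)] For fixed $z\in O$, the set $g_{Y,z}A'$ meets $A$ with probability at most $K\abs A\abs{A'}/V(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertex $Y$ takes each value with probability at most $1/V(r)$.

For (i), let $F(y,a)$ be the probability that a probe of radius $r'$ from $y$ contains $a$. This function is invariant and $\sum_aF(y,a)\le r'+1$. By \eqref{eq:mtp} we have $\sum_yF(y,a)\le K(r'+1)$. Now sum over $a\in A$.

For (ii), fix $a\in A$. Put $F(y,b)=\Prob(g_{y,z}b=a)$ for $y\in O$, and $F(y,b)=0$ otherwise. This function is invariant and $\sum_bF(y,b)\le1$. By \eqref{eq:mtp} we have $\sum_yF(y,b)\le K$. Now sum over $a\in A$ and $b\in A'$.
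\end{proof}

\section{The growth theorem}

For comparison we recall the estimate on which the general bridge theorem rests.

\begin{theorem}[\cite{Lin}]
If the quasi-transitive graph $X$ has a graph height function, then there is a constant $C$ such that $c_n\le e^{C\sqrt n}\mu^n$ for all $n$.
\end{theorem}

Our main result is the following.

\begin{theorem}[Growth Theorem]\label{thm:main}
Let $X$ be transitive, or quasi-transitive and unimodular, and let $\rho$ be a radius function for $X$.
\begin{enumerate}
\item[(a)] There is a constant $C$ such that, for all $n\ge1$,
\[
c_n\le e^{C\rho(n)^2}\mu^n .
\]
\item[(b)] If $X$ has a unimodular graph height function, then there is a constant $C$ such that, for all $n\ge1$,
\[
c_n\le e^{C\rho(n)\log 2n}\mu^n .
\]
\end{enumerate}
If $X$ is transitive and unimodular, then the constant in {\rm(a)} depends only on $\Delta$ and $\rho$.
\end{theorem}

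If $X$ is transitive and $\AUT(X)$ is not unimodular, then $c_n\le C\mu^n$ by \cite{HutNU}, and there is nothing to prove. So we assume from now on that $\Gamma$ is a closed, unimodular, quasi-transitive group, and we use the notation of the previous section. For (b) we take for $\Gamma$ the closure of the group belonging to the height function.

We begin with the class of walks which replaces bridges.

\begin{definition}
Let $\pi$ be a SAW of positive length. A \emph{pair of exits} for $\pi$ is a pair $(\alpha,\beta)$ of walks, not necessarily self-avoiding, such that
\[
\alpha^-=\pi^-,\quad \beta^-=\pi^+,\quad \alpha\cap\pi=\{\pi^-\},\quad \beta\cap\pi=\{\pi^+\},\quad \alpha\cap\beta=\emptyset .
\]
We call $\pi$ \emph{$(L,r)$-open} if it has a pair of exits, both of length at most $L$, which remains a pair of exits with probability at least $3/4$ when independent probes of radius $r$ are appended to $\alpha$ and $\beta$.
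\end{definition}

Openness is preserved by $\Gamma$ and by reversal of the walk. Let $W(N,L,r)$ be the weight of the set of $(L,r)$-open SAWs which have length at most $N$ and start in $\{o_1,\dots,o_M\}$. By invariance, the weight of those starting at any one given vertex is at most $W(N,L,r)$.

The next lemma is the substitute for the concatenation of bridges.

\begin{lemma}\label{lem:glue}
Let $N,L,r,r'$ be positive integers with $r,r'\ge D$. Suppose that $L+r\le N$, that $r'\le N$ and that $V(r)\ge4000KN^2$. Then
\[
W(N,L,r)^2\le 2MN^2\Delta^{4(L+r+1)}\;W(2N+2L+2r,\,L+r,\,r').
\]
\end{lemma}

\begin{proof}
For every walk counted by $W(N,L,r)$, fix a pair of exits which witnesses its openness. Let $\pi_1,\pi_2$ be two such walks, with exits $(\alpha_1,\beta_1)$ and $(\alpha_2,\beta_2)$. We join them at random.

Append independent probes of radius $r$ to the four exits, and call the extended walks $\bar\alpha_1,\bar\beta_1,\bar\alpha_2,\bar\beta_2$. The vertices $y_1=\bar\beta_1^+$ and $y_2=\bar\alpha_2^+$ lie in $O$. Given the probes, let $g$ have the law of $g_{y_2,y_1}$. Finally, let $\sigma_1$ and $\sigma_2$ be further independent probes of radius $r'$, started at $\bar\alpha_1^+$ and $\bar\beta_2^+$. Put
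\[
U_i=\pi_i\cup\bar\alpha_i\cup\bar\beta_i\quad(i=1,2),\qquad
A_1=\pi_1\cup\bar\alpha_1\cup\beta_1,\qquad A_2=\pi_2\cup\alpha_2\cup\bar\beta_2 .
\]
Each of these sets has at most $4N$ elements. The set $A_1$ does not involve the probe ending at $y_1$, and $A_2$ does not involve the probe ending at $y_2$. We consider three events.

Let $E_1$ be the event that $(\bar\alpha_i,\bar\beta_i)$ is a pair of exits for $\pi_i$ for both $i=1$ and $i=2$. By openness and independence, $\Prob(E_1)\ge9/16$.

Let $E_2$ be the event that $U_1\cap gA_2=\emptyset$ and $A_1\cap gU_2=\emptyset$. For the first condition we condition on the three probes of radius $r$ other than the one ending at $y_2$, and apply Lemma \ref{lem:probe}(ii). The second condition is treated in the same way, with $y_1$ and $g^{-1}$ in place of $y_2$ and $g$. Hence
\[
\Prob(E_2^c)\le 32KN^2/V(r).
\]

Let $E_3$ be the event that $\sigma_1$ avoids $T_1$ and $\sigma_2$ avoids $T_2$, where
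\[
T_1=\pi_1\cup\bar\beta_1\cup g(U_2\cup\sigma_2),\qquad
T_2=\pi_2\cup\bar\alpha_2\cup g^{-1}(U_1\cup\sigma_1).
\]
Both sets have at most $10N$ elements. The set $T_1$ is independent of the pair formed by the probe appended to $\alpha_1$ and by $\sigma_1$. The corresponding statement holds for $T_2$. Lemma \ref{lem:probe}(i) gives $\Prob(E_3^c)\le40KN^2/V(r)$. Let $E_3'$ be the event that the conditional probability of $E_3$, given $g$ and the four probes of radius $r$, is at least $3/4$. By Markov's inequality, $E_3'$ fails with probability at most $160KN^2/V(r)$. Since $192/4000<1/16$, we conclude that
\begin{equation}\label{eq:half}
\Prob(E_1\cap E_2\cap E_3')\ge1/2 .
\end{equation}

Suppose that $E_1\cap E_2\cap E_3'$ occurs. Following $\bar\beta_1$, and then $g\bar\alpha_2$ backwards, leads from $\pi_1^+$ to $g\pi_2^-$. By $E_1$ and $E_2$ this walk meets $\pi_1$ only in $\pi_1^+$ and meets $g\pi_2$ only in $g\pi_2^-$. Erasing its loops leaves a SAW $\nu$ with the same ends and of length at most $2(L+r)$. As $\pi_1$ and $g\pi_2$ are disjoint, the concatenation $\pi$ of $\pi_1$, $\nu$ and $g\pi_2$ is a SAW of length at most $2N+2L+2r$.

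Again by $E_1$ and $E_2$, the pair $(\bar\alpha_1,g\bar\beta_2)$ is a pair of exits for $\pi$. On $E_3$ it remains one after $\sigma_1$ and $g\sigma_2$ are appended. Given $g$ and the probes of radius $r$, these two walks are independent probes of radius $r'$. So $E_3'$ implies that $\pi$ is $(L+r,r')$-open. We call $\pi$ the \emph{outcome} of the construction. It satisfies $w(\pi_1)w(\pi_2)\le\Delta^{2(L+r)}w(\pi)$.

Let $q(\pi\mid\pi_1,\pi_2)$ be the probability that $E_1\cap E_2\cap E_3'$ occurs and the outcome is $\pi$. By \eqref{eq:half},
\begin{equation}\label{eq:count}
\tfrac12W(N,L,r)^2\le\Delta^{2(L+r)}\sum_\pi w(\pi)\sum_{\pi_1,\pi_2}q(\pi\mid\pi_1,\pi_2),
\end{equation}
where $\pi$ runs over the walks counted by $W(2N+2L+2r,L+r,r')$.

Fix $\pi$. There are at most $N$ possibilities for its initial segment $\pi_1$ and at most $N$ for its final segment $\tilde\pi=g\pi_2$. The vertex $y_1$ lies in $B(\pi_1^+,L+r)$, and $y_2$ lies in one of the balls $B(o_i,L+r)$. This leaves at most $M\Delta^{2(L+r+1)}$ possibilities for $(y_1,y_2)$. Once these data are fixed, the contribution to the inner sum in \eqref{eq:count} is at most
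\[
\sum_{\pi_2}\Prob(g_{y_2,y_1}\pi_2=\tilde\pi)\le1 .
\]
So the inner sum is at most $MN^2\Delta^{2(L+r+1)}$, and the lemma follows.
\end{proof}

Write $W(n)=W(n,r(n),r(n))$.

\begin{lemma}\label{lem:open}
For all sufficiently large $n$ we have $W(n)\le e^{C\rho(n)}$.
\end{lemma}

\begin{proof}
For $j\ge0$ put $r_j=r(2^jn)$ and
\[
L_0=r_0,\qquad L_{j+1}=L_j+r_j,\qquad N_0=n,\qquad N_{j+1}=2N_j+2L_{j+1}.
\]
By \eqref{eq:rho} and \eqref{eq:rn}, both $r_j$ and $L_j$ are at most $C2^{j/2}\rho(n)$. For large $n$ it follows that
\[
2^jn\le N_j=2^j\Big(n+\sum_{i=1}^j2^{1-i}L_i\Big)\le2^j\big(n+C\rho(n)\big)\le2^{j+1}n
\]
for every $j$. Hence $L_j+r_j\le N_j$, $r_{j+1}\le N_j$ and $V(r_j)\ge16000K(2^jn)^2\ge4000KN_j^2$.

Put $W_j=W(N_j,L_j,r_j)$. We may assume $W_0>0$. Lemma \ref{lem:glue} applies at every level. Since $\log N_j\le C2^{j/2}\rho(n)$ by \eqref{eq:rho}, it gives
\[
2\log W_j\le C2^{j/2}\rho(n)+\log W_{j+1}.
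\]
Iterating, we get $\log W_0\le C\rho(n)+2^{-j}\log W_j$ for every $j$, with $C$ independent of $j$.

Finally, $W_j\le M\sum_{m\le N_j}c_m\mu^{-m}=e^{o(N_j)}$ as $j\to\infty$, by the definition of $\mu$. As $N_j\le2^{j+1}n$, we obtain $\limsup_j2^{-j}\log W_j\le0$.
\end{proof}

Next we count polygons.

\begin{lemma}\label{lem:polygons}
For all $n\ge1$ we have $P(n)\le e^{C\rho(n)}$. In the situation of Theorem \ref{thm:main}{\rm(b)} we have $P(n)\le Cn^4$.
\end{lemma}

\begin{proof}
We start with a general observation. Let $\mathcal A$ be a $\Gamma$-invariant set of SAWs such that those starting at any given vertex have total weight at most $A$. Call $y$ a \emph{splitting vertex} of a polygon if the polygon consists of two walks of $\mathcal A$ which lead from $y$ to a common second vertex. We claim that if every polygon of length $m$ has a splitting vertex, then
\begin{equation}\label{eq:split}
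p_{m,v}\,\mu^{-m}\le KmA^2\qquad\text{for all }v.
\end{equation}
Let $F(y,v)$ be the weight of the polygons of length $m$ which are rooted at $v$ and have $y$ as a splitting vertex. Such a polygon is determined by an ordered pair of walks of $\mathcal A$ starting at $y$, together with one of $m$ positions for the root. So $\sum_vF(y,v)\le mA^2$, and \eqref{eq:split} follows from \eqref{eq:mtp}.

For the first assertion, let $m$ be large and $r=r(m)$, and consider a polygon $Q$ of length $m$. Choose two independent uniform vertices of $Q$. From each of them run two consecutive probes of radius $r$, and call the resulting walks $T$ and $T'$. They have at most $2r+1$ vertices each.

By \eqref{eq:mtp}, applied as in Lemma \ref{lem:probe}(i), any given vertex lies on $T$ with probability at most $K(2r+1)/m$. Hence $T$ meets $T'$ with probability at most $K(2r+1)^2/m$. By Lemma \ref{lem:probe}(i), the probability that one of the two second probes meets $Q$ is at most $2K(r+1)m/V(r)$. Both bounds tend to zero, because $r=o(\sqrt m)$ and $V(r)\ge m^2$.

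For large $m$ we can therefore fix the two first probes in such a way that, with conditional probability at least $3/4$, the walks $T,T'$ are disjoint and both second probes avoid $Q$. In particular the first probes are disjoint. Let $y$ and $y'$ be their last vertices on $Q$. The parts of the first probes from $y$ and $y'$ onwards form a pair of exits for each of the two arcs of $Q$ between $y$ and $y'$. These exits show that both arcs are $(r,r)$-open.

Now \eqref{eq:split} and Lemma \ref{lem:open} give $p_{m,v}\mu^{-m}\le Km\,e^{C\rho(m)}$ for large $m$. For the remaining $m$ we use $p_{m,v}\le\Delta^m$. Summing over $m\le n$ and using \eqref{eq:rho} proves the first assertion.

For the second assertion, let $\mathcal A$ consist of the SAWs $\pi$ of length at most $m$ with $h(\pi^-)\le h(u)\le h(\pi^+)$ for all $u\in\pi$. Prepending a fixed lower neighbour of $\pi^-$ turns such a walk into a bridge. By \eqref{eq:bridges} we may take $A=Cm$. Every vertex of minimal height on a polygon is a splitting vertex, the second vertex being any other vertex of maximal height. So \eqref{eq:split} gives $p_{m,v}\mu^{-m}\le Cm^3$.
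\end{proof}

It remains to pass from open walks to arbitrary ones.

\begin{definition}
Let $\gamma=(\gamma_0,\dots,\gamma_s)$ be a SAW. A SAW $\pi$ is a \emph{necklace with base} $\gamma$ if there are indices $0=s_0<s_1<\dots<s_k=s$ such that $\pi$ is a concatenation $\pi_1\cdots\pi_k$, where $\pi_i$ leads from $\gamma_{s_{i-1}}$ to $\gamma_{s_i}$ and avoids $\gamma_t$ for all $s_{i-1}<t<s_i$. The walk of length $0$ is a necklace with base of length $0$.
\end{definition}

The reversal of a necklace is a necklace with the reversed base.

\begin{lemma}\label{lem:necklace}\leavevmode
\begin{enumerate}
\item[(i)] Let $\pi$ and $\gamma=(\gamma_0,\dots,\gamma_\ell)$ be SAWs with the same first vertex. Then $\pi=\pi'\pi''$, where for some $s\le\ell$ the walk $\pi'$ is a necklace with base $(\gamma_0,\dots,\gamma_s)$ and $\pi''$ avoids $\gamma_t$ for all $t>s$.
\item[(ii)] The necklaces of length at most $n$ which start at a given vertex and have a base of length at most $\ell$ have total weight at most
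\[
Z(n,\ell)=\Delta^{\ell+1}\big(2\mu P(n+\ell)\big)^{\ell}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $s_0=0$. Suppose that $s_{i-1}$ has been defined and that $\gamma_{s_{i-1}}$ lies on $\pi$. Let $s_i$ be the least index greater than $s_{i-1}$ such that $\pi$ visits $\gamma_{s_i}$ after its visit to $\gamma_{s_{i-1}}$, and let $\pi_i$ be the part of $\pi$ between these two visits. Stop when no such index exists, and let $\pi''$ be the rest of $\pi$. The minimality of $s_i$ and the stopping rule give the required avoidance properties.

(ii) There are at most $\Delta^{\ell+1}$ bases, and at most $2^\ell$ sets of indices for each base. Fix both. Either $\pi_i$ and the segment $(\gamma_{s_{i-1}},\dots,\gamma_{s_i})$ are the same single edge, or $\pi_i$ followed by the reversed segment is a polygon of length at most $n+\ell$ rooted at $\gamma_{s_{i-1}}$. So the possible walks $\pi_i$ have total weight at most $\mu^{s_i-s_{i-1}}P(n+\ell)$. Multiplying over the at most $\ell$ values of $i$ gives the bound.
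\end{proof}

\begin{proposition}\label{prop:main}
For all sufficiently large $n$ and all $v\in X$,
\begin{equation}\label{eq:main}
\sum_{m\le n}c_{m,v}\,\mu^{-m}\le\big(2P(2n)\big)^{C\rho(n)} .
\end{equation}
\end{proposition}

\begin{proof}
Let $r=r(n)$, and take $n$ so large that $4r\le n$. Let $\pi$ be a SAW of length at most $n$ starting at $v$.

Suppose first that the distance between $\pi^-$ and $\pi^+$ is at most $4r$. Apply Lemma \ref{lem:necklace}(i) with a geodesic $\gamma$ from $\pi^-$ to $\pi^+$. The remainder $\pi''$ ends at the last vertex of $\gamma$, so $s=\abs\gamma$. Thus $\pi''$ is a SAW from $\pi^+$ to itself and has length $0$. Hence $\pi$ is a necklace, and the walks of this case have total weight at most $Z(n,4r)$.

Now suppose that the distance exceeds $4r$. We have $K(r+1)(n+1)/V(r)\le1/8$. By Lemma \ref{lem:probe}(i) and averaging, there is a geodesic $\gamma$ of length at most $r$ starting at $\pi^-$ such that a probe of radius $r$ from $\gamma^+$ avoids $\pi$ with probability at least $7/8$. Choose a geodesic $\gamma'$ starting at $\pi^+$ in the same way.

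Apply Lemma \ref{lem:necklace}(i) to $\pi$ and $\gamma$, and then to the reversed remainder and $\gamma'$. This writes $\pi$ as the concatenation of three walks: a necklace with base of length at most $r$, a walk $\pi_*$, and a second such necklace. The walk $\pi_*$ leads from a vertex $\gamma_s$ to a vertex $\gamma'_{s'}$, and it avoids $\gamma_t$ for $t>s$ and $\gamma'_t$ for $t>s'$.

The geodesics $\gamma$ and $\gamma'$, together with any probes of radius $r$ appended to them, lie in the disjoint balls $B(\pi^-,2r)$ and $B(\pi^+,2r)$. So the parts of $\gamma$ and $\gamma'$ from $\gamma_s$ and $\gamma'_{s'}$ onwards form a pair of exits for $\pi_*$. They remain a pair of exits with probability at least $3/4$ when the probes are appended. Thus $\pi_*$ is $(r,r)$-open. Summing over the three parts in turn, we find that the walks of the second case have total weight at most $Z(n,r)^2W(n)$.

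The left side of \eqref{eq:main} is therefore at most $Z(n,4r)+Z(n,r)^2W(n)$. The claim follows from \eqref{eq:rn} and Lemmas \ref{lem:open} and \ref{lem:necklace}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:polygons} and \eqref{eq:rho}, we have $\log\big(2P(2n)\big)\le C\rho(n)$. In the situation of (b) we have $\log\big(2P(2n)\big)\le C\log2n$. Inserting these bounds into \eqref{eq:main} proves (a) and (b) for large $n$. For the remaining $n$ we use $c_n\le\Delta^n$ and enlarge $C$.

If $\Gamma$ is transitive, then $K=M=1$ and $D=0$. All constants in the proof of (a), and all thresholds for $m$ and $n$, then depend only on $\Delta$ and $\rho$. The one unquantified estimate, $W_j\le e^{o(N_j)}$ in Lemma \ref{lem:open}, disappears in the limit $j\to\infty$.
\end{proof}

\begin{remark}
Proposition \ref{prop:main} shows what is missing for a polynomial bound. If $X$ has exponential growth and $P(n)$ stays bounded as $n\to\infty$, then $c_n\le n^C\mu^n$ for $n\ge2$. We have not been able to prove that $P(n)$ is bounded in this generality.
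\end{remark}

\section{The Grigorchuk graph and other examples}\label{sec:examples}

We first specialize the theorem to the usual growth classes.

\begin{corollary}\label{cor:growth}
Let $X$ be transitive, or quasi-transitive and unimodular.
\begin{enumerate}
\item[(i)] Suppose that $\abs{B(o,r)}\ge\exp(cr^\alpha)$ for some $c,\alpha>0$ and all large $r$. Then
\[
c_n\le\exp\big(C(\log n)^{2/\alpha}\big)\,\mu^n\qquad(n\ge2).
\]
In particular, $c_n\le e^{C(\log n)^2}\mu^n$ if $X$ has exponential growth.
\item[(ii)] Suppose that $\log\abs{B(o,r)}/\log r\to\infty$. Then for every $\varepsilon>0$ we have $c_n\le\exp(n^{\varepsilon})\,\mu^n$ for all large $n$.
\item[(iii)] Suppose that $X$ has a unimodular graph height function and that $\abs{B(o,r)}\ge cr^d$ for some $c>0$, some $d>4$ and all $r$. Then
\[
c_n\le\exp\big(Cn^{2/d}\log n\big)\,\mu^n\qquad(n\ge2).
\]
\end{enumerate}
\end{corollary}

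\begin{proof}
Let $A$ be a sufficiently large constant. For (i), apply Theorem \ref{thm:main}(a) with $\rho(n)=\lceil A(\log2n)^{1/\alpha}\rceil$. For (ii), assume $\varepsilon<1$ and apply it with $\rho(n)=\lceil An^{\varepsilon/3}\rceil$. For (iii), apply Theorem \ref{thm:main}(b) with $\rho(n)=\lceil An^{2/d}\rceil$.
\end{proof}

Infinite, finitely generated, virtually nilpotent groups have unimodular graph height functions on their Cayley graphs \cite{GLam}. So (iii) improves \eqref{eq:HW} for all such groups of growth degree at least five.

Now let $X$ be a Cayley graph of the first Grigorchuk group. Lower bounds for its connective constant have been studied by {\sc Grimmett} \cite{Gri}. The group is an amenable torsion group, and the bridge method does not apply to it. {\sc Erschler and Zheng} \cite{EZ} proved that
\[
\lim_{r\to\infty}\frac{\log\log\abs{B(o,r)}}{\log r}=0.7674\ldots
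\]
Corollary \ref{cor:growth}(i) with $\alpha=0.767$ therefore gives
\[
\mu^n\le c_n\le\exp\big(C(\log n)^{2.61}\big)\,\mu^n\qquad(n\ge2).
\]
The Higman group, the other example without a height function mentioned in the introduction, has exponential growth. For its Cayley graphs the exponent $2.61$ can be replaced by $2$.

Finally, the uniformity of the constant in Theorem \ref{thm:main} yields locality with a rate. In the locality theorem of \cite{GLloc} the uniformity comes from height functions, while here it comes from volume growth.

\begin{corollary}
Let $X$ and $X'$ be unimodular transitive graphs of degree $\Delta$, for instance Cayley graphs, with a common radius function $\rho$. If their rooted balls of radius $R\ge1$ are isomorphic, then
\[
\abs{\log\mu(X)-\log\mu(X')}\le C\,\frac{\rho(R)^2}{R},
\]
where $C$ depends only on $\Delta$ and $\rho$.
\end{corollary}

\begin{proof}
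The two graphs have the same number $c_R$ of SAWs of length $R$. Hence $\mu(X)^R\le c_R\le e^{C\rho(R)^2}\mu(X')^R$, and the same holds with $X$ and $X'$ interchanged.
\end{proof}

For graphs with a common exponential lower bound on their growth, the error is $O\big((\log R)^2/R\big)$.

\end{document}
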